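# The price of sampling near the Weyl–Landau bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanov proved that stable sampling of functions with semiclassical wave front set in a compact set $K$ requires $(2\pi h)^{-n}(|K^\circ|-o(1))$ points, and left open when this bound is attained. We express the optimal number of samples at a prescribed condition number $\kappa$ as an integral over the fibres of $K$, and we bound its excess over the Weyl term. For convex fibres that are not centrally symmetric, and for many nonconvex ones, the excess is at least $\kappa^{-m}$. This is optimal up to the exponent. For balls and other curved convex fibres it is at least $\exp(-m\sqrt\kappa\log\kappa)$. The same bounds hold for exponential frames, where they give rates in the recent theorems of Ortega-Cerdà and Wan on the nonexistence of Riesz bases.

## 1. Introduction

Throughout, $n\ge2$, functions are complex valued, and $|\cdot|$ is Lebesgue measure. For $K\subset T^*\mathbb R^n$ put $K_x=\{\xi:(x,\xi)\in K\}$.

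For compact $K$, let $\mathcal B(K)$ be the set of $L^2$-bounded families $f_h$ with $\mathrm{WF}_h(f)\subset K$ that are semiclassically band limited in the sense of [S]. This means that $f_h\in C_0^\infty$ is supported in a fixed compact set, and $\hat f_h(\xi/h)=O(h^\infty\langle\xi\rangle^{-\infty})$ outside a fixed compact set.

A *scheme* is a family of measures $\mu_h=\sum_{j=1}^{N(h)}w_j\delta_{x_j}$, with points and positive weights depending on $h$. Its *rate* is
$$\mathcal N=\liminf_{h\to0}\,(2\pi h)^nN(h).$$
It is *$\kappa$-stable on $K$* if
$$\|f_h\|^2-o(1)\le\int|f_h|^2\,d\mu_h\le\kappa\|f_h\|^2+o(1)\qquad\text{for all }f\in\mathcal B(K).$$
It is *stable* if the left inequality holds.

### Previous results

Stefanov [S, Theorem 4.1] recovers the data $Af$ of a Fourier integral operator from lattice samples. If $\mathrm{WF}_h(Af)\subset X\times B$, the resulting rate is at least $|X||B|$. Extending Landau's theorem [L], he proves that every stable scheme has $\mathcal N\ge|K^\circ|$ [S, Theorem 5.1]. He leaves the case of equality open [S, Remark 5.2].

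The sparsification theorem of Batson, Spielman and Srivastava [BSS] gives oversampling $1+\varepsilon$ with condition number $O(\varepsilon^{-2})$. It was applied to exponential frames by Nitzan, Olevskii and Ulanovskii [NOU] and by Bownik and van Velthoven [BV1]. Near-critical frames in general reproducing kernel spaces are constructed in [BV2].

The strongest obstructions I know are the following.

- Following Kozma, Nitzan and Olevskii [KNO], Ortega-Cerdà [O] and Wan [W] proved that balls and triangles have no Riesz basis of exponentials. The paper [O] also covers $C^2$ convex bodies. The paper [W] also covers, among other sets, convex polytopes with a facet parallel to no other facet.
- By Enstad and van Velthoven [EV], such sets have no exponential frame of critical density.
- Huang [H] proved a local-to-global criterion for critical sampling of polynomial spaces. He deduced a positive redundancy on balls at each fixed condition number.

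These statements do not say how fast the condition number must grow near the critical density. That is the question addressed here.

### New results

Let $\Omega\subset\mathbb R^n$ be bounded and open, and let $\sigma$ be $(n-1)$-dimensional Hausdorff measure on $\partial\Omega$.

Call $\Omega$ *regular* if $\partial\Omega$ is covered by finitely many Lipschitz graphs and, for $\sigma$-a.e. $p$, there are a unit vector $\nu=\nu(p)$ and $r>0$ with
$$B(p-r\nu,r)\subset\Omega,\qquad B(p+r\nu,r)\cap\Omega=\emptyset. \tag{1}$$
Polytopes and $C^2$ domains are regular. So are all convex domains, by Alexandrov's theorem.

Call $\Omega$ *unbalanced* if it is regular and the measure $\nu_*\sigma$ on the sphere is not even. By Minkowski's uniqueness theorem, a convex domain is unbalanced exactly when it is not centrally symmetric.

Call $\Omega$ *curved* if it is convex and, near some point, $\partial\Omega$ is $C^2$ with positive Gaussian curvature. Every bounded $C^2$ convex domain is curved.

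**Theorem 1.** *Let $K\subset T^*\mathbb R^n$ be compact, with interior $U$. There is $m=m(K)$ such that the following hold for all $\kappa\ge2$.*

*(i) If $U_x$ is unbalanced for a set of $x$ of positive measure, then every $\kappa$-stable scheme has*
$$\mathcal N\ge|U|+\kappa^{-m}.$$
*The same bound holds for merely stable schemes whose total weight is at most $\kappa$, or whose weights all equal $\kappa h^n$.*

*(ii) If $U_x$ is curved for a set of $x$ of positive measure, then every $\kappa$-stable scheme has*
$$\mathcal N\ge|U|+\exp(-m\sqrt\kappa\log\kappa).$$

*(iii) For every $K$ and $\eta>0$ there is a $\kappa$-stable scheme with*
$$\limsup_{h\to0}\,(2\pi h)^nN(h)\le\Big(\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\Big)^2|K|+\eta,$$
*from which every $f\in\mathcal B(K)$ is recovered linearly with $L^2$ error $O(h^\infty)$.*

In case (i), if $|\partial K|=0$, the optimal excess over the Weyl bound therefore lies between $\kappa^{-m}$ and $C\kappa^{-1/2}$. Case (ii) includes Stefanov's standard class $\{|x|\le R,\ |\xi|\le B\}$.

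Part (iii) also applies to band-limited data $Af$. If $A$ has canonical relation $\mathcal C$, the wave front set of the data lies in the union of $\mathcal C\circ K$ and the zero section [S, Theorem 2.2]. So the rate $|X||B|$ is replaced by one arbitrarily close to $|\mathcal C\circ K|$.

The lower bounds come from a quantity $D_\kappa(\Omega)$ defined in Section 2. It also controls classical sampling. We write $D^-$ for lower Beurling density.

**Theorem 2.** *Let $\kappa\ge2$ and let $\Lambda\subset\mathbb R^n$ be locally finite. Suppose that $(\sqrt{w_y}\,e^{iy\cdot\xi})_{y\in\Lambda}$ is a frame for $L^2(\Omega)$ whose frame bounds have ratio at most $\kappa$. Then $(2\pi)^nD^-(\Lambda)\ge D_\kappa(\Omega)$. Moreover, with $m=m(\Omega)$ and an absolute $c>0$,*
$$D_\kappa(\Omega)-|\Omega|\ \ge\ \begin{cases}\kappa^{-m}&\text{if $\Omega$ is unbalanced,}\\ c\,|\Omega|\,\kappa^{-5}&\text{if $\Omega$ is a planar triangle,}\\ \exp(-m\sqrt\kappa\log\kappa)&\text{if $\Omega$ is curved.}\end{cases}$$

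For a triangle, the best condition number at oversampling $1+\varepsilon$ thus lies between $c\varepsilon^{-1/5}$ and $C\varepsilon^{-2}$.

Riesz bases have critical density [L], so a convex body with a Riesz basis of exponentials must be centrally symmetric. For orthogonal bases this is due to Kolountzakis [K]. Centrally symmetric convex polygons do have Riesz bases [DL]. Hence for convex polygons the best condition number either stays bounded as $\varepsilon\to0$ or grows polynomially.

**Theorem 3.** *Let $K$ be compact and $\kappa>1$.*

*(a) Every $\kappa$-stable scheme on $K$ has $\mathcal N\ge\int D_\kappa((K^\circ)_x)\,dx$.*

*(b) Let $U\supset K$ be bounded and open, $\kappa'>\kappa$ and $\eta>0$. There is a $\kappa'$-stable scheme on $K$, with linear recovery up to $O(h^\infty)$, such that*
$$\limsup_{h\to0}\,(2\pi h)^nN(h)\le\int D_\kappa(U_x)\,dx+\eta.$$

By monotone convergence, $\int D_\kappa(U_x)\,dx$ is exactly the limit of the optimal rates as $K$ exhausts $U$ and $\kappa'\downarrow\kappa$.

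The main contribution is the set of quantitative lower bounds. Theorem 3 is a localization argument, similar in spirit to [H], and Theorem 1(iii) combines it with [BSS]. I do not determine the sharp exponent in the unbalanced case. For the ball, a gap remains between the lower bound $c(\log\frac1\varepsilon/\log\log\frac1\varepsilon)^2$ and the upper bound $C\varepsilon^{-2}$ on the condition number.

## 2. A finite-dimensional model

Let $\ell>0$ and $\Gamma=\ell\mathbb Z^n$. Let $\mu$ be a positive measure consisting of $M$ atoms on the torus $\mathbb R^n/(2\pi/\ell)\mathbb Z^n$. The functions $e_\gamma(y)=e^{i\gamma\cdot y}$, $\gamma\in\Gamma$, belong to the $M$-dimensional space $\mathcal H=L^2(\mu)$.

We call $\mu$ a *design* of mesh $\ell$ for a compact set $S\subset\mathbb R^n$ if
$$\Big\|\sum c_\gamma e_\gamma\Big\|_{\mathcal H}^2\ge\sum|c_\gamma|^2 \tag{2}$$
whenever $(c_\gamma)$ is supported in some real translate of $S$. It is a *$\kappa$-design* if the left side is also at most $\kappa\sum|c_\gamma|^2$.

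The *cost* of a design is $\ell^nM$, and its *mass* is $\|e_0\|^2$. A $\kappa$-design for a nonempty set has mass at most $\kappa$. Let $c_\kappa(S)$ be the infimum of the costs of $\kappa$-designs for $S$, and put
$$D_\kappa(\Omega)=\sup\{c_{\kappa'}(S): S\subset\Omega\text{ compact},\ \kappa'>\kappa\}.$$

Multiplication by $e_\gamma$ is unitary on $\mathcal H$, so inner products of exponentials depend only on differences of indices.

We shall shift the lattice at random. Let $\omega$ be uniform in $[0,\ell)^n$, put $\Gamma_\omega=\Gamma+\omega$, and attach to $\xi\in\Gamma_\omega$ the vector $e_{\xi-\omega}$. Let $V(Y)$ be the span of the vectors attached to $Y\cap\Gamma_\omega$. For integrable $F$,
$$\ell^n\,\mathbb E\sum_{\xi\in\Gamma_\omega}F(\xi)=\int F. \tag{3}$$
By (2), $M\ge\#(S\cap\Gamma_\omega)$. So every design for $S$ has cost at least $|S|$.

**Lemma 4.** *For $\kappa>1$,*
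$$|\Omega|\le D_\kappa(\Omega)\le\Big(\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\Big)^2|\Omega|.$$

*Proof.* The lower bound was just shown. For the upper bound we follow [NOU] and use [BSS, Theorem 3.1], whose proof also works over $\mathbb C$ (see [NOU, BV1]). It states that if $\sum v_jv_j^*=I$ on $\mathbb C^k$ and $b>1$, then there are weights $s_j\ge0$, at most $\lceil bk\rceil$ of them nonzero, with
$$I\le\sum s_jv_jv_j^*\le\Big(\frac{\sqrt b+1}{\sqrt b-1}\Big)^2I.$$
Take $b=\big(\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\big)^2$, so that the upper bound equals $\kappa$.

Let $S\subset\Omega$ be compact and put $J=\Gamma\cap(S+[-\ell,\ell]^n)$. For small $\ell$ we have $\ell^n\#J\le|\Omega|$. Every subset of $\Gamma$ lying in a translate of $S$ lies in a $\Gamma$-translate of $J$.

The uniform probability measure on a fine grid makes $(e_\gamma)_{\gamma\in J}$ orthonormal. Reweighting it by the quoted theorem gives a $\kappa$-design of cost at most $b|\Omega|+\ell^n$. Let $\ell\to0$. ∎

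## 3. The power law

**Proposition 5.** *Let $\Omega$ be unbalanced. There is $m$ with the following property. For every $W\ge2$ there is a compact $S\subset\Omega$ such that every design for $S$ of mass at most $W$ has cost at least $|\Omega|+W^{-m}$.*

Here is the idea. At scale $\delta$ we attach three boundary layers to a common core. The core together with any two layers fits in a translate of $\Omega$, while the core with all three has volume exceeding $|\Omega|$ by a multiple of $\delta$. If the design is cheap, the layers must therefore be correlated. Correlation makes a prediction error drop by a fixed factor, and this can happen at only $O(\log W)$ scales.

Comparing translates of the spectrum goes back to [KNO]. The last step is a pigeonhole argument of the familiar entropy-decrement type.

*Proof.* **Step 1: three translations.** Write $\operatorname{med}$ for the median of three numbers. We claim that there are $t_1,t_2,t_3$ in the unit ball, with $t_3=0$, and $\beta>0$ such that
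$$\int\operatorname{med}(t_1\cdot\nu,t_2\cdot\nu,t_3\cdot\nu)\,d\sigma=-4\beta. \tag{4}$$

Let $\Sigma=\nu_*\sigma$ and let $\check\Sigma$ be its reflection. Choose $b\neq0$ with $\Sigma(b^\perp)=0$. Let $\Sigma'$ be the image of $(b\cdot\nu)_+(\Sigma-\check\Sigma)$ under $\nu\mapsto\nu/(b\cdot\nu)$. This is a nonzero finite signed measure on the hyperplane $b\cdot w=1$. The median is odd and homogeneous, so
$$\int\operatorname{med}(a\cdot\nu,b\cdot\nu,0)\,d\sigma=\int\operatorname{med}(a\cdot w,1,0)\,d\Sigma'(w).$$

Suppose this vanished for all $a$. Replacing $a$ by $k(a-sb)$ and letting $k\to\infty$ gives $\Sigma'\{a\cdot w>s\}=0$ for all $a$ and $s$. Then the Fourier transform of $\Sigma'$ vanishes, a contradiction. Rescaling $(a,b)$, and changing its sign if necessary, gives (4).

Let $T=\operatorname{conv}\{t_1,t_2,t_3\}$. Let $\operatorname{mx}(p)\ge0$ and $\operatorname{md}(p)$ be the maximum and the median of the numbers $t_i\cdot\nu(p)$.

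For $r>0$, let $P$ be the compact set of boundary points where (1) holds with radius $r$. Fix $r$ and $\alpha\in(0,1)$ so small that
$$2\alpha\,\sigma(\partial\Omega)+5\sigma(\partial\Omega\setminus P)\le\beta. \tag{5}$$
For $p,p'\in P$, disjointness of inner and outer balls gives $|p-p'\pm r(\nu+\nu')|\ge2r$. Squaring and adding yields $|\nu-\nu'|\le|p-p'|/r$. Thus $\nu$ is Lipschitz on $P$, and the area formula applies to the maps used below.

Put $R=\alpha+3/\alpha$ and $d(\xi)=\operatorname{dist}(\xi,\mathbb R^n\setminus\Omega)$. In Steps 2–5 we fix $0<\delta<r/R$ and a design of mass at most $W$ for a compact set $S\supset\{d\ge\alpha\delta\}$. All $O$ and $o$ terms refer to $\delta\to0$ and are independent of the design.

**Step 2: the core.** With indices modulo 3, define
$$Z=\{\xi: d(\xi+\delta t)>\alpha\delta\text{ for all }t\in T\},$$
$$Y_i=\{\xi: d(\xi+\delta t)>\alpha\delta\text{ for all }t\in[t_{i+1},t_{i+2}]\}.$$
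Each $Y_i$ contains $Z$ and lies in a translate of $S$.

The set $\Omega\setminus Z$ lies in the $2\delta$-neighbourhood of $\partial\Omega$. This neighbourhood has volume $4\delta\sigma(\partial\Omega)+o(\delta)$, because Minkowski content equals Hausdorff measure for closed rectifiable sets [F, 3.2.39].

The disjoint segments $\{p-\delta u\nu(p):|u|<2\}$, $p\in P$, fill a part of it of volume $4\delta\sigma(P)+O(\delta^2)$. By (1), a point of such a segment lies in $\Omega$ only if $u>0$, and it lies in $Z$ if $u>\operatorname{mx}(p)+\alpha+C\delta$. Hence
$$|Z|\ge|\Omega|-\delta\int_P(\operatorname{mx}+\alpha)\,d\sigma-4\delta\,\sigma(\partial\Omega\setminus P)-o(\delta). \tag{6}$$

**Step 3: prediction errors.** Let $\prec$ be the lexicographic order. For $p\in P$ and $0<a\le r$, let $\Pi(p,a)$ be the set of $\gamma\in\Gamma$ such that
$$d(p-a\nu+\gamma)>a,\qquad\text{or}\qquad d(p-a\nu+\gamma)=a\ \text{ and }\ \gamma\prec0.$$
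Since $d$ is 1-Lipschitz, these sets decrease as $a$ increases. So
$$v(p,a)=\operatorname{dist}^2\big(e_0,\operatorname{span}\{e_\gamma:\gamma\in\Pi(p,a)\}\big)$$
increases with $a$.

We have $d(p-a\nu)=a$ and $0\notin\Pi(p,a)$. If $\{d\ge a\}\subset S$, then $\Pi(p,a)\cup\{0\}$ lies in a translate of $S$. Thus (2) and the mass bound give
$$1\le v(p,a)\le W. \tag{7}$$
Put
$$\Delta_\delta(p)=\log\frac{v(p,R\delta)}{v(p,\alpha\delta)}\ge0.$$

**Step 4: ordering the layers.** For $0\le s\le1$, let
$$\tau_i(s)=(1-s)t_{i+2}+st_i,\qquad T_i(s)=\operatorname{conv}\{t_{i+1},t_{i+2},\tau_i(s)\}.$$
The sets $T_i(s)$ increase with $s$. Let $\rho_i(\zeta)$ be the least $s$ such that $d(\zeta+\delta t)\le\alpha\delta$ for some $t\in T_i(s)$, with $\rho_i(\zeta)=\infty$ if there is none. Then $Y_i=\{\rho_i>0\}$ and $Z=\{\rho_i=\infty\}$.

Order $Y_i\cap\Gamma_\omega$ by decreasing $\rho_i$, breaking ties by $\prec$. Let $A^i_\xi$ be the set of predecessors of $\xi$. Let $u^i_\xi$ be the orthonormal vectors produced by Gram–Schmidt in this order.

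Define
$$G_i=\{(p,s)\in P\times[0,1]:\ \tau_i(s)\cdot\nu\ge\alpha+\max(t_{i+1}\cdot\nu,\ t_{i+2}\cdot\nu)\},$$
$$\Phi_i(p,s)=p-\alpha\delta\nu(p)-\delta\tau_i(s).$$

*Claim. If $(p,s)\in G_i$ and $\xi=\Phi_i(p,s)$, then $\rho_i(\xi)=s$. If also $\xi\in\Gamma_\omega$, then*
$$\xi+\Pi(p,R\delta)\ \subset\ A^i_\xi\ \subset\ A^i_\xi\cup(Y_{i+1}\cap\Gamma_\omega)\ \subset\ \xi+\Pi(p,\alpha\delta). \tag{8}$$

To prove this, write $\tau=\tau_i(s)$. The definition of $G_i$ implies that $s>0$ and that $\tau\notin T_i(s')$ for $s'<s$.

Each $t\in T_i(s)$ has the form $\tau+\theta(t'-\tau)$ with $t'\in[t_{i+1},t_{i+2}]$ and $0\le\theta\le1$. Since $R-\alpha=3/\alpha$,
$$|(R-\alpha)\nu+t-\tau|^2\le(R-\alpha)^2-6\theta+4\theta^2.$$
Also $\xi+z+\delta t=(p-R\delta\nu+z)+\delta\big((R-\alpha)\nu+t-\tau\big)$. So for every $z\in\mathbb R^n$,
$$d(\xi+z+\delta t)-\alpha\delta\ \ge\ d(p-R\delta\nu+z)-R\delta, \tag{9}$$
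with strict inequality unless $t=\tau$.

If the right side of (9) is positive, then $\rho_i(\xi+z)>s$. If it is zero, then $\rho_i(\xi+z)\ge s$. Taking $z=0$ and using $d(\xi+\delta\tau)=\alpha\delta$, we get $\rho_i(\xi)=s$. The first inclusion in (8) follows.

For the last inclusion, note that $\zeta+\delta\tau=p-\alpha\delta\nu+(\zeta-\xi)$. If $\rho_i(\zeta)>s$, then $d(\zeta+\delta\tau)>\alpha\delta$. The same holds if $\zeta\in Y_{i+1}$, because $\tau\in[t_{i+2},t_i]$. If $\rho_i(\zeta)=s$, then $d(\zeta+\delta\tau)\ge\alpha\delta$ by continuity from $s'<s$, and such a predecessor $\zeta$ satisfies $\zeta-\xi\prec0$. This proves the claim.

Call $(i,\xi)$ *good* if $\xi=\Phi_i(p,s)\in\Gamma_\omega$ with $(p,s)\in G_i$. The map $\Phi_i$ is injective on $G_i$: indeed $s=\rho_i(\xi)$, and $p$ is the unique boundary point nearest to $\xi+\delta\tau_i(s)$.

For a good pair, (8) gives
$$\operatorname{dist}^2\big(u^i_\xi,V(A^i_\xi\cup Y_{i+1})\big)=\frac{\operatorname{dist}^2(e_{\xi-\omega},V(A^i_\xi\cup Y_{i+1}))}{\operatorname{dist}^2(e_{\xi-\omega},V(A^i_\xi))}\ge e^{-\Delta_\delta(p)}.$$
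The vectors $u^{i+1}_\zeta$ are orthonormal and lie in $V(Y_{i+1})$. Therefore
$$\sum_\zeta|\langle u^i_\xi,u^{i+1}_\zeta\rangle|^2\le1-e^{-\Delta_\delta(p)}\le\Delta_\delta(p). \tag{10}$$

**Step 5: counting dimensions.** Let $\mathcal G$ be the Gram matrix of the vectors $u^i_\xi$, indexed by all good pairs. These vectors are orthogonal to $V(Z)$. By (10),
$$\operatorname{tr}\mathcal G^2\le\sum_{\rm good}(1+2\Delta_\delta(p)).$$
Since $2\lambda-\lambda^2\le1$ for each eigenvalue $\lambda$,
$$M-\#(Z\cap\Gamma_\omega)\ge\operatorname{rank}\mathcal G\ge2\operatorname{tr}\mathcal G-\operatorname{tr}\mathcal G^2\ge\sum_{\rm good}(1-2\Delta_\delta(p)).$$

The Jacobian of $\Phi_i$ on $G_i$ is $\delta\big((t_i-t_{i+2})\cdot\nu+O(\delta)\big)$, which is at most $3\delta$ for small $\delta$. For a given $p$, at most one index $i$ contributes, namely the one maximizing $t_i\cdot\nu$. The integral of $(t_i-t_{i+2})\cdot\nu$ over the corresponding values of $s$ is $(\operatorname{mx}-\operatorname{md}-\alpha)_+$.

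Averaging over $\omega$ by (3), we obtain
$$\ell^nM\ge|Z|+\delta\int_P(\operatorname{mx}-\operatorname{md}-\alpha)\,d\sigma-O(\delta^2)-6\delta\int_P\Delta_\delta\,d\sigma.$$
Now use (4), (5), (6) and $|\operatorname{md}|\le1$. There is $\delta_0=\delta_0(\Omega)\in(0,r/R)$ such that for $\delta\le\delta_0$,
$$\ell^nM\ge|\Omega|+\delta\Big(2\beta-6\int_P\Delta_\delta\,d\sigma\Big). \tag{11}$$

**Step 6: choosing the scale.** Put
$$\delta_j=\delta_0(\alpha/R)^j,\qquad J=\lceil6\beta^{-1}\sigma(\partial\Omega)\log W\rceil,\qquad S=\{d\ge\alpha\delta_J\}.$$
Since $R\delta_{j+1}=\alpha\delta_j$, the sum $\sum_{j<J}\Delta_{\delta_j}(p)$ telescopes. By (7) it is at most $\log W$. So some $j<J$ satisfies $6\int_P\Delta_{\delta_j}\,d\sigma\le\beta$.

Then (11) gives $\ell^nM\ge|\Omega|+\beta\delta_J$. This is at least $|\Omega|+W^{-m}$ for a suitable $m=m(\Omega)$. ∎

## 4. An explicit exponent for triangles

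Let $T_j=\{k\in\mathbb Z_{\ge0}^2:k_1+k_2\le j\}$ and $N_j=\#T_j$.

**Proposition 6.** *Let $\mu$ be a positive measure on $\mathbb R^2/2\pi\mathbb Z^2$ consisting of $M$ atoms, with total mass $W$. Suppose that (2) holds for coefficients supported in $T_L$, where $L\geq1$. Put $\varepsilon=\max(1/L,\ M/N_L-1)$. Then $W\ge c\,\varepsilon^{-1/5}$ for an absolute $c>0$.*

*Proof.* Since $W\ge1$, we may assume $\varepsilon\le1/100$.

Let $H(A)$ be the logarithm of the Gram determinant of $(e_k)_{k\in A}$. It is invariant under translation of $A$. Adding a point multiplies the determinant by a squared distance, which lies in $[1,W]$ as long as we stay in a translate of $T_L$. Hence
$$\Psi(r)=\frac{H(T_L)-H(T_{L-r})}{r}\in[0,(L+1)\log W].$$

Let $1\le r\le L/4$ be an integer and put $Z=T_{L-2r}$. Pushing one side of $Z$ outward by $r$ lattice rows gives a translate $Y_i$ of $T_{L-r}$, for $i=1,2,3$. For $i\ne j$ we have $Y_i\cap Y_j=Z$, and $Y_i\cup Y_j$ is a translate of $T_L$ with $r^2$ points removed. Therefore
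$$I_{ij}:=H(Y_i)+H(Y_j)-H(Z)-H(Y_i\cup Y_j)\le2r\big(\Psi(2r)-\Psi(r)\big)+r^2\log W. \tag{12}$$

Let $P_i$ be the orthogonal projection onto $V(Y_i)\ominus V(Z)$, with $\omega=0$. Its rank is $a=N_{L-r}-N_{L-2r}\ge r(L-2r)$. Put $E=M-N_L$. All three ranges lie in $V(Z)^\perp$, which has dimension
$$2a+r^2+E=:2a(1+\theta).$$
By Cauchy–Schwarz,
$$\operatorname{tr}(P_1+P_2+P_3)^2\ge\frac{9a}{2(1+\theta)}\ge\frac92a(1-\theta).$$
So some pair $i\ne j$ has $\operatorname{tr}P_iP_j\ge a(1-3\theta)/4$.

Taking Schur complements with respect to $Z$, and orthonormalizing the two remaining blocks, gives $I_{ij}=-\log\det(I-P_iP_jP_i)$. By the AM–GM inequality on the range of $P_i$,
$$I_{ij}\ge-a\log\big(\tfrac34(1+\theta)\big)\ge a\log\tfrac43-\tfrac12(r^2+E).$$
Together with (12), this yields
$$\Psi(2r)-\Psi(r)\ge\tfrac L2\log\tfrac43-r(1+\log W)-E/r.$$

Sum over the powers of two $r\in[\varepsilon L,L/100]$ and divide by $L$. Since $E\le\varepsilon N_L$,
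$$1.03\log W\ge\big(\tfrac12\log_2\tfrac43\big)\log(1/\varepsilon)-C.$$
Finally, $\frac12\log_2\frac43>0.207>1.03/5$. ∎

## 5. Curved domains

**Proposition 7.** *Let $\Omega$ be curved. There is $m$ such that, for $\kappa\ge2$, every $\kappa$-design for $\overline\Omega$ has cost at least $|\Omega|+\exp(-m\sqrt\kappa\log\kappa)$.*

The geometric mechanism is Wan's [W]: energy is forced into a thin moving crescent, and a sufficiently regular family of vectors cannot follow it. We add a dimension count that allows oversampling. We also replace his finite nets by a fractional Sobolev bound and Chebyshev approximation.

*Proof.* Constants in this proof depend only on $\Omega$. Choose orthonormal coordinates in which
$$\Omega=\{(y,z):y\in G,\ \psi(y)<z<\phi(y)\}.$$
Here $G\ni0$ is open and convex, $\psi$ is convex, and $\phi$ is concave. Near $0$, $\phi$ is $C^2$ with negative definite Hessian.

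Let $Q\subset G$ be a small cube centred at $0$ and put $p(y)=(y,\phi(y))$. For $\gamma=(\gamma',\gamma_n)\in\mathbb R^n$, let
$$E(\gamma)=\{y\in Q:p(y)+\gamma\in\Omega\}.$$

**Step 1: a cone condition.** *If $Q$ is small enough, then for every $\gamma$, each $y_0\in Q\setminus E(\gamma)$ is the vertex of a cone of half-angle $\pi/3$ disjoint from $E(\gamma)$.*

We have $E(\gamma)=E'\cap\{g>\gamma_n\}$, where $g(y)=\phi(y+\gamma')-\phi(y)$ and
$$E'=\{y\in Q\cap(G-\gamma'):\psi(y+\gamma')<\phi(y)+\gamma_n\}.$$
The set $E'$ is convex. So the assertion is clear if $y_0\notin E'$ or $\gamma'=0$.

Otherwise $g(y_0)\le\gamma_n$. Let $\zeta$ be a supergradient of $\phi$ at $y_0+\gamma'$, and put $w=\zeta-\nabla\phi(y_0)$. Let $H=D^2\phi(0)$. Choose $r_1$ so that $\|D^2\phi-H\|\le\frac1{10}\|H^{-1}\|^{-1}$ on $B(0,2r_1)$, and take $Q\subset B(0,r_1)$.

- If $|\gamma'|\le r_1$, then $|\nabla g-H\gamma'|\le|H\gamma'|/10$ on $Q$. Hence $|\nabla g-w|\le|w|/2$ on $Q$.
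- If $|\gamma'|>r_1$, concavity along the segment from $y_0$ to $y_0+\gamma'$ gives $|w|\ge cr_1$. Also $g(y)-g(y_0)\le w\cdot(y-y_0)+C|y-y_0|^2$.

For small $Q$, both cases give $w\ne0$ and
$$g(y)-g(y_0)\le w\cdot(y-y_0)+\tfrac12|w||y-y_0|\qquad\text{on }Q\cap(G-\gamma').$$
So the cone with axis $-w$ works.

We also note that for $\gamma'\ne0$, the function $g$ is strictly decreasing in the direction $\gamma'$ on $Q\cap(G-\gamma')$. Its level sets there have measure zero.

**Step 2: multipliers.** This step is a dyadic version of the classical fact that indicators of sets with porous boundary multiply Sobolev spaces of small order.

Let $\mathsf E_j$ be averaging over the dyadic subcubes of $Q$ of generation $j$. Put $\mathsf D_0=\mathsf E_0$ and $\mathsf D_j=\mathsf E_j-\mathsf E_{j-1}$. Call a dyadic cube *mixed* if it meets both $E=E(\gamma)$ and its complement.

Every dyadic cube has an unmixed descendant a fixed number of generations down. Indeed, either its middle half lies in $E$, or Step 1 applies at a point of its middle half. By iteration, the fraction of mixed descendants $k$ generations down is at most $C2^{-4ak}$, for some $a=a(n)>0$.

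If $j>i$, then $1_E\mathsf D_if$ is constant on each unmixed cube of generation $j-1$. Thus
$$\|\mathsf D_j1_E\mathsf D_i\|_{L^2\to L^2}\le C2^{-2a|j-i|}.$$
The case $j<i$ follows by taking adjoints. By Schur's test, multiplication by $1_{E(\gamma)}$ is bounded, uniformly in $\gamma$, for the norm
$$\|f\|_a^2=\sum_j4^{aj}\|\mathsf D_jf\|_{L^2(Q)}^2.$$
We use the same norm for functions with values in a Hilbert space.

For measurable $F\subset Q$, splitting $f=\mathsf E_jf+(f-\mathsf E_jf)$ gives
$$\int_F|f|^2\le C\inf_j\big(2^{j(n-1)}|F|+4^{-aj}\big)\|f\|_a^2\le C|F|^b\|f\|_a^2, \tag{13}$$
where $b=2a/(n-1+2a)$.

**Step 3: counting dimensions.** Let $\mathbf e=(0,\dots,0,1)$. For small $\eta>0$, put $\Omega'=\Omega-\eta\mathbf e$ and
$$F(\gamma)=\{y\in Q:p(y)+\gamma\in\Omega'\setminus\Omega\}.$$
On $F(\gamma)$, the uniformly concave function $\phi(y)-\psi(y+\gamma')$ takes values in an interval of length $\eta$. Integrating along lines gives
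$$|F(\gamma)|\le C\sqrt\eta. \tag{14}$$

Order $\Omega\cap\Gamma_\omega$ by decreasing depth $\phi(y)-z$, and let $u_\xi$ be the Gram–Schmidt vectors. Consider the lattice points of the form $\xi=p(y)-s\mathbf e$, with $y\in Q$ and $0<s<\eta$. By the end of Step 1, almost surely no other lattice point of $\Omega$ has the same depth as such a point. The predecessors of $\xi$ are then the points $\xi+\gamma$ with
$$y\in E(\gamma)\cap E(\gamma-s\mathbf e).$$
They include all lattice points of $\Omega\cap\Omega'$.

Let $w_s(y)$ be the component of $e_0$ orthogonal to these $e_\gamma$. By (2), $\|w_s(y)\|\ge1$. The vector $u_\xi$ equals $w_s(y)/\|w_s(y)\|$ multiplied by $e_{\xi-\omega}$.

Let $P'$ be the projection onto $V(\Omega')$. By (2) again,
$$\|P'u_\xi\|^2\le\sum_{\zeta\in\Omega'\cap\Gamma_\omega}|\langle u_\xi,e_{\zeta-\omega}\rangle|^2\le\sum_{\gamma\in\Gamma}1_{F(\gamma-s\mathbf e)}(y)\,|\langle w_s(y),e_\gamma\rangle|^2.$$
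The $u_\xi$ are orthonormal, so
$$M-\#(\Omega'\cap\Gamma_\omega)=\operatorname{tr}(I-P')\ge\sum_\xi\big(1-\|P'u_\xi\|^2\big).$$
Averaging by (3) gives
$$\ell^nM-|\Omega|\ge\int_0^\eta(|Q|-L_s)\,ds,\qquad L_s=\sum_\gamma\int_{F(\gamma-s\mathbf e)}|\langle w_s(y),e_\gamma\rangle|^2\,dy. \tag{15}$$

**Step 4: bounding $L_s$.** All relevant $\gamma$ lie in a fixed ball $B$, which is covered by boundedly many translates of $\Omega$. So the operator $\mathcal Au=(\langle u,e_\gamma\rangle)_{\gamma\in\Gamma\cap B}$ satisfies $\|\mathcal A\|^2\le C\kappa$. Put
$$\mathcal T(y)=\mathcal A^*\operatorname{diag}\big(1_{E(\gamma)}(y)\,1_{E(\gamma-s\mathbf e)}(y)\big)\,\mathcal A.$$
The spectrum of $\mathcal T(y)$ lies in $\{0\}\cup[1,\kappa]$, and $w_s(y)$ is the projection of $e_0$ onto its kernel. By Step 2, applied coordinatewise, $\mathcal T$ has norm at most $C\kappa$ on $\mathcal H$-valued functions with the norm $\|\cdot\|_a$.

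Let $\mathrm{Ch}_k$ be the Chebyshev polynomial of degree $k\geq1$, and put
$$q(x)=\mathrm{Ch}_k\Big(\frac{\kappa+1-2x}{\kappa-1}\Big)\Big/\mathrm{Ch}_k\Big(\frac{\kappa+1}{\kappa-1}\Big).$$
Then $q(0)=1$, and $|q|\le2e^{-2k/\sqrt\kappa}$ on $[1,\kappa]$. So $\tilde w(y)=q(\mathcal T(y))e_0$ satisfies
$$\|w_s(y)-\tilde w(y)\|^2\le4\kappa e^{-4k/\sqrt\kappa}.$$

The operator $(\kappa+1-2\mathcal T)/(\kappa-1)$ has norm at most $C$ for $\|\cdot\|_a$. The Chebyshev recurrence therefore gives $\|\tilde w\|_a^2\le C^k\kappa$. Applying (13) and (14) to each coordinate of $\mathcal A\tilde w$, we get
$$L_s\le C\kappa^2\big(e^{-4k/\sqrt\kappa}+C^k\eta^{b/2}\big).$$

Take $k=\lceil C_1\sqrt\kappa\log\kappa\rceil$ and then $\eta=e^{-C_2k}$, with $C_1$ and $C_2$ large. Then $L_s\le|Q|/2$, and (15) gives $\ell^nM\ge|\Omega|+\eta|Q|/2$. ∎

## 6. From designs to phase space

### Two transfer lemmas

**Lemma 8.** *Let $\mu_h$ be stable on $K$. Let $Q$ be a closed cube and $S$ a compact set with $Q\times S\subset K$, and let $0<\theta<1$. For all small $h$ there is a design for $S$ with*
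$$\text{cost}\le\frac{(2\pi h)^n\,\#(\operatorname{supp}\mu_h\cap Q^\circ)}{\theta|Q|},\qquad\text{mass}\le\frac{\mu_h(Q^\circ)}{\theta^2|Q|}.$$
*If $\mu_h$ is $\kappa$-stable, this is a $\kappa\theta^{-2}$-design.*

*Proof.* Let $r^n=\theta|Q|$ and $\ell=2\pi h/r$. Choose a real $\chi\in C_0^\infty(Q^\circ)$ with $\sum_{k\in\mathbb Z^n}\chi(x+rk)^2=r^{-n}$. For any $t$ and any unit vector $(c_\gamma)$, both allowed to depend on $h$, put
$$f_h(x)=\chi(x)\sum_{\gamma\in\Gamma,\ \gamma+t\in S}c_\gamma e^{i(\gamma+t)\cdot x/h}.$$
Periodization gives $\|f_h\|=1$. Also
$$\hat f_h(\xi/h)=\sum c_\gamma\,\hat\chi\big((\xi-\gamma-t)/h\big),$$
and the sum has $O(h^{-n})$ terms. Hence $f\in\mathcal B(Q\times S)$.

By choosing nearly extremal $t$ and $(c_\gamma)$ for each $h$, we see that the $o(1)$ terms in the stability inequalities are uniform in these choices. The image of $\theta^{-1}\chi^2\mu_h$ under $x\mapsto x/h$ modulo $(2\pi/\ell)\mathbb Z^n$ is therefore the required design. ∎

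Let $O\subset\mathbb R^n$ be nonempty, bounded and open. Say that a positive measure $\lambda$ on $\mathbb R^n$ is *$\kappa$-sampling for $O$* if
$$\|F\|^2\le\int|F|^2\,d\lambda\le\kappa\|F\|^2\qquad\text{whenever }\hat F\in C_0^\infty(O).$$
After rescaling the weights, the frame hypothesis in Theorem 2 says that $\sum w_y\delta_y$ is $\kappa$-sampling for $\Omega$.

Designs produce such measures. With $L=2\pi/\ell$, Poisson summation and Parseval's identity give
$$L^n\sum_{k\in\mathbb Z^n}|F(y+Lk)|^2=(2\pi)^{-n}\int_{[0,\ell)^n}\Big|\sum_\gamma\hat F(t+\gamma)e_\gamma(y)\Big|^2dt.$$
So the periodic lift of a $\kappa$-design for $\overline O$, multiplied by $L^n$, is $\kappa$-sampling for $O$. Its atoms have density $(2\pi)^{-n}$ times the cost.

**Lemma 9.** *Let $\lambda$ be $\kappa$-sampling for $O$, and let $\lambda_h$ be $h^n$ times its image under $y\mapsto hy$. Let $g\in\mathcal B(K')$ with $K'\subset\mathbb R^n\times O$. Then, uniformly in $\lambda$,*
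$$\|g_h\|^2-O(h^\infty)\le\int|g_h|^2\,d\lambda_h\le\kappa\|g_h\|^2+O(h^\infty).$$
*Moreover, $g_h$ is recovered linearly from its values on $\operatorname{supp}\lambda_h$, with $L^2$ error $O(h^\infty)$.*

*Proof.* Testing with the translates of one function shows that $\lambda$ has uniformly bounded mass on unit cubes. Sobolev embedding then gives $\|u\|_{L^2(\lambda_h)}\le C\|u\|_{H_h^n}$.

Choose $a\in C_0^\infty(O)$ equal to $1$ near the frequency projection of $K'$. Then $g_h=a(hD)g_h+O_{H_h^n}(h^\infty)$; see [S, Proposition 2.1] and its proof. The rescaled sampling inequality applies to $a(hD)g_h$, which gives the first assertion.

For recovery, use least squares in $L^2(\lambda_h)$ over the $L^2$ functions whose Fourier transform vanishes outside $h^{-1}O$. This linear map has norm at most $1$ and reproduces $a(hD)g_h$. ∎

### Proof of Theorem 3

For open $U$, the function $x\mapsto D_\kappa(U_x)$ is lower semicontinuous, hence measurable. This is because a compact subset of $U_x$ stays in all nearby fibres.

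**(a)** For a closed dyadic cube $Q$ of side $2^{-j}$ and $x\in Q^\circ$, put
$$S_j(x)=\bigcap_{x'\in Q}K_{x'}.$$
For a.e. $x$, these compact sets increase with $j$ and eventually contain any given compact subset of $(K^\circ)_x$.

Apply Lemma 8 to each cube, sum, and let $\theta\uparrow1$. This gives
$$\mathcal N\ge\int c_{\kappa+1/j}(S_j(x))\,dx.$$
Monotone convergence proves (a).

**(b)** Let $0<3\rho<\operatorname{dist}(K,U^c)$. Tile $\mathbb R^n$ by congruent cubes $Q$ whose doubles $2Q$ have diameter less than $\rho$. Let $O_Q$ be the open $\rho$-neighbourhood of $\bigcup_{x\in2Q}K_x$. Then $\overline{O_Q}\subset U_x$ for all $x\in Q$.

Fix $0<\eta'<1$. For each of the finitely many nonempty $O_Q$, choose a $\kappa'$-design for $\overline{O_Q}$ of cost at most $\inf_{x\in Q}D_\kappa(U_x)+\eta'$. Let $\lambda^Q$ be the corresponding periodic sampling measure. For the other cubes put $\lambda^Q=0$.

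Choose real $\chi_Q\in C_0^\infty((1+\eta')Q)$ with $\sum\chi_Q^2=1$, and set
$$\mu_h=\sum_Q\chi_Q^2\,\lambda_h^Q.$$
Apply Lemma 9 to each $\chi_Qf_h$. If $O_Q$ is empty, this function is $O(h^\infty)$. Summing over $Q$ gives $\kappa'$-stability, and the identity $f_h=\sum\chi_Q(\chi_Qf_h)$ gives recovery. Finally,
$$\limsup_{h\to0}\,(2\pi h)^nN(h)\le(1+\eta')^n\Big(\int D_\kappa(U_x)\,dx+C\eta'\Big).$$
Take $\eta'$ small. ∎

### Proof of Theorem 2

Let $Q$ be a unit cube. Choose $y_h$ so that
$$\liminf_{h\to0}h^n\,\#\big(\Lambda\cap(y_h+h^{-1}Q)\big)=D^-(\Lambda).$$
Translate the sampling measure by $-y_h$, rescale it as in Lemma 9, and restrict it to $Q$.

Let $Q'\subset Q^\circ$ be a closed cube and let $O\Subset\Omega$ be open. Functions in $\mathcal B(Q'\times\overline O)$ can be cut off inside $Q$ with error $O_{H_h^n}(h^\infty)$. So by Lemma 9, our scheme is $\kappa$-stable on $Q'\times\overline O$. Theorem 3(a) gives
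$$(2\pi)^nD^-(\Lambda)\ge|Q'|\,D_\kappa(O).$$
Exhausting $Q$ and $\Omega$ proves the first assertion.

This also shows that $D_\kappa(\Omega)/|\Omega|$ is affine invariant. Indeed, periodize a $\kappa'$-design for $\overline O$, change variables linearly, and apply the inequality just proved, whose proof works for any $\kappa'>1$. Taking suprema gives $D_\kappa(A\Omega)\le|\det A|\,D_\kappa(\Omega)$ for invertible $A$. The same argument applies to $A^{-1}$.

*Unbalanced domains.* Apply Proposition 5 with $W=2\kappa$, and enlarge $m$.

*Curved domains.* Assume $0\in\Omega$. Rescaling the mesh gives $c_{2\kappa}(\theta\overline\Omega)=\theta^nc_{2\kappa}(\overline\Omega)$ for $0<\theta<1$. Hence $D_\kappa(\Omega)\ge c_{2\kappa}(\overline\Omega)$. Apply Proposition 7 and enlarge $m$.

*Triangles.* By affine invariance we may take $\Omega=\{\xi_1,\xi_2>0,\ \xi_1+\xi_2<1\}$. Consider a $2\kappa$-design for $\theta\overline\Omega$, where $0<\theta<1$. A translate of this set lies in $\Omega$.

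Lift the design to the torus whose period is $q$ times larger, for an integer $q$, and divide the weights by $q^2$. Exponentials from different cosets of $\Gamma$ are then orthogonal. So we obtain a $2\kappa$-design with the same cost and with mesh $\ell/q$.

Apply Proposition 6 with $L=\lfloor\theta q/\ell\rfloor$ and let $q\to\infty$. This shows that the cost is at least $\theta^2|\Omega|(1+c\kappa^{-5})$. Let $\theta\uparrow1$. ∎

### Proof of Theorem 1

Part (iii) follows from Theorem 3(b) and Lemma 4. Use a parameter slightly below $\kappa$, and an open set containing $K$ whose volume is close to $|K|$.

Next consider $\kappa$-stable schemes in (i) and (ii). By countable additivity, there are a single $m$ and a set $E$ of positive measure such that the relevant bound of Theorem 2 holds for $U_x$, for all $x\in E$ and all integers $\kappa\ge2$. Apply Theorem 3(a) with $\lceil\kappa\rceil$, using $D_\kappa(U_x)\ge|U_x|$ off $E$. Enlarging $m$ absorbs the factor $|E|$.

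It remains to treat merely stable schemes in (i). Let $c_k^*(S)$ be the infimum of the costs of designs for $S$ of mass at most $k$. By Proposition 5 and countable additivity, there are $m$ and a measurable set $E$ with $0<|E|<\infty$ such that
$$\sup_{S\subset U_x\text{ compact}}c_k^*(S)\ge|U_x|+k^{-m}1_E(x)\qquad\text{for all $x$ and all integers }k\ge2.$$

Suppose the total weight is at most $W$ along a sequence $h\to0$ realizing $\mathcal N$. Put $k=\lceil4W/|E|\rceil+2$ and fix $j$. Among the finitely many dyadic cubes of side $2^{-j}$ that meet the projection of $K$, call $Q$ *heavy* if $\mu_h(Q^\circ)>k|Q|/2$. Pass to a subsequence along which the union $X_j$ of the heavy cubes is constant. Then $|X_j|\le2W/k\le|E|/2$.

Apply Lemma 8 with $\theta\uparrow1$. On heavy cubes use only that a design for $S$ has cost at least $|S|$. This gives
$$\mathcal N\ge\int_{X_j}|S_j(x)|\,dx+\int_{\mathbb R^n\setminus X_j}c_k^*(S_j(x))\,dx.$$
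Truncate the first integrand at $|U_x|$ and the second at $|U_x|+k^{-m}1_E(x)$. As $j\to\infty$, the truncated integrands converge to these two functions in $L^1(\mathbb R^n)$. Therefore
$$\mathcal N\ge|U|+\tfrac12|E|\,k^{-m}.$$
After enlarging $m$, this proves the assertion for total weight at most $\kappa$.

Finally, suppose all weights equal $\kappa h^n$. If $\mathcal N>|U|+1$ there is nothing to prove. Otherwise the preceding argument applies with $W=C(K)\kappa$. ∎
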